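\documentclass{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\res{\mathop{\mathrm{res}}\nolimits}

\begin{document}

\title{Approximation of orthogonal curvilinear coordinate systems
by finite-gap ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we prove that the Krichever construction, taken only on singular
spectral curves with rational components, already gives a dense subset of all
orthogonal curvilinear coordinate systems in $\R^n$.

It is classical that such systems depend locally on $\frac{n(n-1)}{2}$
functions of two variables (see Darboux \cite{D}). Zakharov \cite{Z} produced
large families of them by the dressing method, and Krichever \cite{K} wrote
down systems in theta functions of smooth algebraic curves. Mironov and
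Taimanov \cite{MT} extended Krichever's theorem to singular curves. For curves
with rational components their formulas are elementary, and they include the
polar, cylindrical and spherical coordinates (see also the survey \cite{T}).
The construction was later carried over to spaces of constant curvature
\cite{BR} and to torsion-free sheaves of rank one on reducible curves
\cite{MST}. What we need from this theory is collected in \S 2.

These theorems lead from spectral data to coordinates, and they do not say
which coordinate systems are reached. The closest result in the opposite
direction that we know is due to Ganzha \cite{G}. It concerns $n=3$ and states
that every finite jet of the Goursat data at a point is attained by iterated
Ribaucour transformations. Density of finite-gap objects is known for some
periodic spectral problems \cite{MO,K2} and, for jets, for some evolution
systems \cite{QS}.

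We show in \S 3 that for every $n\ge2$ every smooth orthogonal system on a
coordinate box of arbitrary size is, up to an isometry of $\R^n$, a limit of
systems given by the Mironov--Taimanov theorem. The convergence is uniform on
the whole box, together with all derivatives, and neither analyticity nor
periodicity is assumed. It suffices to use curves with ordinary double points
and exactly $n$ components, all rational. In \S 4 we deduce the same statement
for Krichever's original systems, which correspond to smooth curves.

Passing to the limit cannot be avoided. The problem of finding spectral data
for the elliptic coordinates on the plane is stated as open in
\cite[\S 4]{MST}. In \S 5 we prove that such data do not exist, either on the
plane or in any higher dimension.

\section{Orthogonal coordinates and methods of their construction}

\subsection{Preliminary facts}

Let $n\ge 2$, $I_j=[0,\ell_j]$ with $\ell_j>0$, and
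$B=I_1\times\dots\times I_n$. We write $\partial_k=\partial/\partial u^k$ and
denote by $e_1,\dots,e_n$ the standard basis of $\R^n$. ``Smooth'' means
$C^\infty$ up to the boundary.

An {\it orthogonal system} on $B$ is a smooth map $x:B\to\R^n$ such that
$$
\partial_kx=H_kX_k,\qquad H_k>0,
$$
where the vectors $X_k=(X_k^1,\dots,X_k^n)$ are orthonormal. We call it
{\it normalized} if $x(0)=(1,\dots,1)$ and $X_k(0)=e_k$ for all $k$. This is
always achieved by an isometry of $\R^n$.

The rotation coefficients $\beta_{kj}=\partial_kH_j/H_k$, $k\ne j$, satisfy
$\partial_i\beta_{kj}=\beta_{ki}\beta_{ij}$ for distinct $i,j,k$. For each $i$
the functions $\xi_k=X_k^i$ solve the linear system
\begin{equation}\label{lin}
\partial_j\xi_k=\beta_{kj}\xi_j,\qquad j\ne k .
\end{equation}
We use the classical solution of the Goursat problem for it \cite{D}:

\begin{itemize}
\item
{\sl Let $p\in B$, and let each $\xi_k$ be prescribed as a smooth function on
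the segment through $p$ parallel to $e_k$. Then (\ref{lin}) has a unique smooth
solution on $B$ with these data. It depends smoothly on $p$ and on parameters
entering the data smoothly.}
\end{itemize}

Let us recall why this holds on the whole box. Integrate the equations for
$\xi_k$ from its segment to $u$, changing the coordinates $u^j$, $j\ne k$, one
at a time in increasing order of $j$. This gives a linear Volterra system,
whose successive approximations converge on $B$ with all derivatives. The
defect $\Delta_{kj}=\partial_j\xi_k-\beta_{kj}\xi_j$ vanishes if $u^i=p^i$ for
all $i>j$, $i\ne k$, and
$\partial_i\Delta_{kj}-\partial_j\Delta_{ki}
=\beta_{ki}\Delta_{ij}-\beta_{kj}\Delta_{ji}$.
Integration along the same paths gives a homogeneous Volterra system for the
defects, so they vanish.

\subsection{The dressing equation}

Let $I$ be the disjoint union of $I_1,\dots,I_n$. A function on $I$ is a
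collection $f=(f_1,\dots,f_n)$, and $u^k$ is regarded as a point of $I_k$. Put
$$
\langle f,\tilde f\rangle_u=\sum_{j=1}^n\Big(\frac12f_j(0)\tilde f_j(0)
+\int_0^{u^j}f_j'(s)\tilde f_j(s)\,ds\Big).
$$
Then
\begin{equation}\label{pair}
\langle f,\tilde f\rangle_u+\langle\tilde f,f\rangle_u
=\sum_jf_j(u^j)\tilde f_j(u^j),\qquad
\partial_k\langle f,\tilde f\rangle_u=f_k'(u^k)\tilde f_k(u^k).
\end{equation}
For functions of several arguments a prime means the derivative in the first
one.

Let $\Phi(s,t)$ be a smooth real kernel on $I\times I$, with blocks
$\Phi_{ij}$ on $I_i\times I_j$, and let $g$ be a smooth real function on $I$.
Consider the equation
\begin{equation}\label{dress}
y=g+T_uy,\qquad (T_uy)(s)=\langle y,\Phi(s,\cdot)\rangle_u .
\end{equation}
If $1-T_u$ is invertible on $C^1(I)$ for all $u\in B$, we say that $(\Phi,g)$
{\it generates} the map
\begin{equation}\label{gen}
x^j(u)=y_j(u^j;u),\qquad j=1,\dots,n,
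\end{equation}
where $y(\cdot\,;u)$ solves (\ref{dress}).

{\sc Remark 1.} For skew-symmetric $\Phi$ this is a version, on bounded
intervals, of Zakharov's dressing \cite{Z}. The observation that skew-symmetry
is responsible for orthogonality is his. Kernels of finite rank correspond to
the vectorial Ribaucour transformations of the Cartesian coordinates studied by
Liu and Ma\~nas \cite{LM}.

\subsection{Krichever's method and singular curves \cite{K,MT}}
\label{krich}

Let $\Gamma$ be a connected reduced projective curve of arithmetic genus $p_a$.
Take divisors
$$
P=\sum_{j=1}^nP_j,\quad Q=\sum_{j=1}^nQ_j,\quad R=\sum_{\nu=1}^lR_\nu,\quad
D=\gamma_1+\dots+\gamma_{p_a+l-1}
$$
formed by distinct nonsingular points, and local parameters $k_j^{-1}$ at
$P_j$. A Baker--Akhiezer function $\psi(u,\cdot)$ is defined by three
requirements:

1) $\psi e^{-u^jk_j}$ is holomorphic near $P_j$; its value at $P_j$ is denoted
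by $h_j(u)$;

2) outside $P$ the function $\psi$ is holomorphic on $\Gamma$ except for at
most simple poles in $D$ (so at a double point its values on the two branches
agree);

3) $\psi(u,R_\nu)=1$ for all $\nu$.

We call the data {\it admissible} if there exist

a) a holomorphic involution $\sigma$ whose fixed points are exactly the $P_j$
and $Q_j$, with $\sigma^*k_j=-k_j$;

b) a $\sigma$-invariant meromorphic differential $\Omega$ with
$\res_{Q_j}\Omega=1$ for all $j$, which is regular at the singular points and
has the divisor $P+D+\sigma D-Q-R-\sigma R$ on the nonsingular part of
$\Gamma$;

c) an antiholomorphic involution $\tau$ which commutes with $\sigma$, fixes the
$P_j$ and $Q_j$, preserves $D$ and $R$, and satisfies $\tau^*k_j=\bar k_j$,
$\tau^*\Omega=\overline\Omega$.

At an ordinary double point regularity means that $\Omega$ has at most simple
poles on the two branches, with opposite residues. The following theorem is due
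to Krichever \cite{K} for smooth $\Gamma$ and to Mironov and Taimanov \cite{MT}
for singular $\Gamma$:

\begin{itemize}
\item
{\sl For admissible data, and for those $u\in\R^n$ for which $\psi$ exists and
is unique, the functions $x^j(u)=\psi(u,Q_j)$ are real and
\begin{equation}\label{metric}
\sum_j(dx^j)^2=\sum_j\varepsilon_j^2h_j^2(u)(du^j)^2,
\end{equation}
where the constants $\varepsilon_j^2$ are defined by
$\Omega=(\varepsilon_j^2k_j^{-1}+\dots)\,dk_j^{-1}$ at $P_j$.}
\end{itemize}

Formula (\ref{metric}) expresses that the residues of
$\partial_i\psi\cdot\sigma^*(\partial_j\psi)\,\Omega$ add up to zero.

We also need Grauert's theorem on direct images (see \cite[Chapter III]{BS}):

\begin{itemize}
\item
{\sl Consider a proper holomorphic family of curves over a complex manifold and
a coherent sheaf on it which is flat over the base. The set of fibres on which
$H^1$ of the sheaf vanishes is open. Over this set the spaces $H^0$ form a
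holomorphic vector bundle, whose sheaf of sections is the direct image.}
\end{itemize}

\section{Approximation by systems with singular spectral curves}

Let $\Gamma_1,\dots,\Gamma_n$ be copies of $\C P^1$, each with an affine
coordinate $z$.

\begin{theorem}\label{th1}
Let $x:B\to\R^n$ be a normalized orthogonal system, $m\ge1$ and $\eta>0$. Then
there are admissible data with the following properties:

1) $\Gamma$ is obtained from $\Gamma_1,\dots,\Gamma_n$ by gluing finitely many
pairs of real points into ordinary double points, and on $\Gamma_j$ we have
$P_j=\infty$, $Q_j=0$, $k_j=z$, $\sigma(z)=-z$, $\tau(z)=\bar z$;

2) the Baker--Akhiezer function exists and is unique for every $u\in B$;

3) the map $\tilde x^j(u)=\psi(u,Q_j)$ satisfies
$\|\tilde x-x\|_{C^m(B)}<\eta$.

The functions $\tilde x^j$ are rational in finitely many real exponentials
$e^{wu^k}$.
\end{theorem}

{\sc Remark 2.} The number of components cannot be lowered. The involution
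$\sigma$ has $2n$ nonsingular fixed points, and a rational component carries at
most two of them.

The proof has three parts. In \S 3.1 we show that $x$ is generated by a
skew-symmetric kernel on the whole of $B$. In \S 3.2 we replace this kernel by
a sum of exponentials. In \S 3.3 we identify the resulting linear system with
the gluing conditions on a singular curve.

\subsection{The kernel of an orthogonal system}

\begin{proposition}\label{pr1}
Every normalized orthogonal system on $B$ is generated by a smooth pair
$(\Phi,g)$ with $\Phi(s,t)=-\Phi(t,s)$.
\end{proposition}

We obtain $\Phi$ from a transformation operator, following the idea of Gelfand
and Levitan \cite{GL}. This operator contains an arbitrary function on each
square $I_k\times I_k$, and we begin by choosing it.

Fix $k$ and put $\kappa(t)=X_k^k(te_k)-1$ and $\mu_j(t)=X_k^j(te_k)$ for
$j\ne k$. For a smooth function $K$ on $I_k\times I_k$ let
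$$
S(r,t)=K(r,t)+\frac12\sum_{j\ne k}\mu_j(r)\mu_j(t)+\frac12K(0,r)K(0,t)
+\int_0^rK'(q,r)K(q,t)\,dq .
$$

\begin{lemma}\label{lem1}
There is a smooth $K=K_k$ such that $K(t,t)=\kappa(t)$ and $S(r,t)=-S(t,r)$.
\end{lemma}

{\it Proof.} For any $K$ with $K(t,t)=\kappa(t)$ the function
$E(r,t)=S(r,t)+S(t,r)$ equals
$$
K(r,t)+K(t,r)+\sum_{j\ne k}\mu_j(r)\mu_j(t)+\kappa(r)K(r,t)
+\int_r^tK'(q,t)K(q,r)\,dq .
$$
Hence $E(t,t)=|X_k|^2-1=0$. Add to $K$ a smooth function $L=O(|r-t|^d)$, where
$d\ge1$. Since
$$
\kappa(r)L(r,t)+\int_r^tL'(q,t)K(q,r)\,dq=-\int_r^tL(q,t)K'(q,r)\,dq,
$$
the function $E$ changes by
\begin{equation}\label{change}
L(r,t)+L(t,r)+O(|r-t|^{d+1}).
\end{equation}
Suppose that $E=E_d(t)(r-t)^d+O(|r-t|^{d+1})$. If $d$ is odd, then $E_d=0$
because $E$ is symmetric. If $d$ is even, the choice
$L=-\frac12E_d(t)(r-t)^d$ removes the leading term. Starting from
$K=\kappa(t)$, we obtain in this way a formal series in $r-t$ with smooth
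coefficients. By Borel's lemma it is the Taylor series of a smooth $K$. By
(\ref{change}), for this $K$ the function $E$ vanishes to infinite order on the
diagonal.

Let $E_+=E$ for $r\ge t$ and $E_+=0$ for $r\le t$. This function is smooth, and
hence so is the solution $L$ of the Volterra equation
$$
L(r,t)+\int_0^rK'(q,r)L(q,t)\,dq=-E_+(r,t).
$$
Moreover $L=0$ for $r\le t$. Therefore adding $L$ to $K$ does not change
$K(t,t)$, $K(0,t)$, or $K'(q,r)$ for $q\le r$. It replaces $S$ by $S-E_+$,
which is skew-symmetric. The lemma is proved.

\medskip

{\it Proof of Proposition \ref{pr1}.}

{\it Step 1: the transformation operator.}
For each $j$ and $s\in I_j$ let $\xi_k=\varphi_{kj}(s;u)$, $k=1,\dots,n$, be
the solution of (\ref{lin}) with the following data on the segments through
$se_j$:
$$
\varphi_{jj}(s;te_j)=K_j(s,t),\qquad
\varphi_{kj}(s;se_j+te_k)=X_k^j(se_j+te_k),\quad k\ne j .
$$
It is smooth in $(s,u)$. We regard
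$\varphi_k=(\varphi_{k1},\dots,\varphi_{kn})$ as a function on $I$ depending on
$u$.

On the hyperplane $u^j=s$ the equations (\ref{lin}) with both indices different
from $j$ form a closed system. By uniqueness, $\varphi_{kj}=X_k^j$ there for
$k\ne j$. Then (\ref{lin}) shows that $\varphi_{jj}-X_j^j$ is constant on this
hyperplane, and at $se_j$ it equals $-1$. Thus
\begin{equation}\label{diag}
\varphi_{kj}(u^j;u)=X_k^j(u)-\delta_{kj}.
\end{equation}
Differentiating in $u^j$ and using (\ref{lin}), we get
\begin{equation}\label{diag2}
\varphi_{kj}'(u^j;u)=\beta_{kj}(u),\qquad k\ne j .
\end{equation}

Define linear functionals on $C^\infty(I)$ by
$$
\Lambda_k^uf=f_k(u^k)+\langle\varphi_k(\cdot\,;u),f\rangle_u .
$$
By (\ref{pair}) and (\ref{diag2}), $\xi_k=\Lambda_k^uf$ solves (\ref{lin}) for
every $f$. Since $X_k(0)=e_k$, we have $\Lambda_k^0f=f_k(0)$. On the $k$-th
axis, in the notation of Lemma \ref{lem1},
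\begin{equation}\label{axis}
\Lambda_k^{te_k}f=f_k(t)+\frac12\sum_{j\ne k}\mu_j(t)f_j(0)
+\frac12K_k(0,t)f_k(0)+\int_0^tK_k'(q,t)f_k(q)\,dq .
\end{equation}
If the left-hand sides are given for all $k$, we read off the numbers $f_j(0)$
at $t=0$ and then find each $f_k$ from a Volterra equation. So every smooth
solution of (\ref{lin}) equals $\Lambda_k^uf$ for a unique $f$, and $f$ depends
smoothly on parameters.

Apply this to the solutions $\varphi_k(s;u)$, $s\in I$. We obtain a smooth
kernel $\Phi$ with $\varphi_k(s;u)=\Lambda_k^u\Phi(s,\cdot)$, that is,
\begin{equation}\label{glm}
(1-T_u)\varphi_k(\cdot\,;u)=\Phi(\cdot,u^k).
\end{equation}
Note that $\Phi_{jk}(0,0)=\varphi_{kj}(0;0)=0$.

{\it Step 2: skew-symmetry.}
Put $\Psi(s,t)=\Phi(s,t)+\Phi(t,s)$ and
$$
E_{jk}(v,u)=(\Lambda_j^v\otimes\Lambda_k^u)\Psi
=\Lambda_j^v\varphi_k(\cdot\,;u)+\Lambda_k^u\varphi_j(\cdot\,;v).
$$
By (\ref{pair}) and (\ref{diag}),
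\begin{equation}\label{orth}
E_{jk}(u,u)=X_j(u)\cdot X_k(u)-\delta_{jk}=0 .
\end{equation}
By (\ref{axis}), $\Lambda_k^{re_k}\varphi_k(\cdot\,;te_k)=S(r,t)$, so Lemma
\ref{lem1} gives
\begin{equation}\label{kk}
E_{kk}(re_k,te_k)=0 .
\end{equation}
For $j\ne k$ it follows from (\ref{lin}) that
$$
\partial_rE_{jk}(re_k,te_k)=\beta_{jk}(re_k)E_{kk}(re_k,te_k)=0.
$$
Together with (\ref{orth}) and (\ref{kk}) this yields $E_{jk}(0,te_k)=0$ for
all $j,k,t$. Since the functionals (\ref{axis}) determine $f$, we conclude that
$\Psi_{jk}(0,t)=0$ for all $j,k,t$. By symmetry also $\Psi_{jk}(s,0)=0$.

So the terms of $\Lambda$ containing values at $0$ do not contribute to
$E_{jk}$. Now (\ref{kk}) says that $\Psi_{kk}$ becomes zero after an invertible
Volterra operator is applied in each variable. Hence $\Psi_{kk}=0$. Finally,
for $j\ne k$ the identity (\ref{orth}) at $u=re_j+te_k$ implies
$$
|\Psi_{jk}(r,t)|\le C\Big(\int_0^r|\Psi_{jk}(p,t)|\,dp
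+\int_0^t|\Psi_{jk}(r,q)|\,dq+\int_0^r\!\!\int_0^t|\Psi_{jk}|\,dq\,dp\Big)
$$
with a constant $C$. Then $M=\max e^{-\theta(r+t)}|\Psi_{jk}(r,t)|$ satisfies
$M\le C(2\theta^{-1}+\theta^{-2})M$ for all $\theta>0$. Thus $\Psi=0$.

{\it Step 3: the right-hand side.}
The form $\sum_kH_k\varphi_k\,du^k$ is closed, because for $i\ne k$ the
expression
$\partial_i(H_k\varphi_k)=\beta_{ik}H_i\varphi_k+\beta_{ki}H_k\varphi_i$ is
symmetric in $i,k$. Define $y(s;u)$ by
$$
\partial_ky=H_k\varphi_k,\qquad y_j(s;se_j)=x^j(se_j).
$$
By (\ref{diag}), the differentials of $y_j(s;\cdot)$ and $x^j$ agree along the
hyperplane $u^j=s$, so (\ref{gen}) holds. Differentiating (\ref{gen}) in $u^j$
and using (\ref{diag}), we get $y_j'(u^j;u)=H_j$. By (\ref{pair}) and
(\ref{glm}),
\begin{equation}\label{const}
\partial_k\big((1-T_u)y\big)
=H_k(1-T_u)\varphi_k-y_k'(u^k;u)\Phi(\cdot,u^k)=0 .
\end{equation}
Hence $g=(1-T_u)y$ does not depend on $u$.

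{\it Step 4: invertibility.}
Fix $u\in B$ and $f^0\in C^1(I)$. Let $c_k(t)$, $0\le t\le1$, be the continuous
solution of the Volterra system
$$
c_k(t)=(f^0_k)'(tu^k)
+\sum_ju^j\int_0^tc_j(\theta)\varphi_{jk}'(tu^k;\theta u)\,d\theta,
$$
and put
$f^t=f^0+\sum_ju^j\int_0^tc_j(\theta)\varphi_j(\cdot\,;\theta u)\,d\theta$.
Then $(f_k^t)'(tu^k)=c_k(t)$, and the computation (\ref{const}) shows that
$(1-T_{tu})f^t$ does not depend on $t$. So the range of $1-T_u$ contains the
range of $1-T_0$. The latter is all of $C^1(I)$, since $\Phi_{jk}(0,0)=0$
implies $T_0^2=0$. The operator $T_u$ is compact, and by the Fredholm
alternative $1-T_u$ is invertible. The proposition is proved.

\subsection{Kernels which are sums of exponentials}

We call a point of $\Gamma_j$ {\it positive} if its coordinate is a positive
real number. A point and its coordinate are denoted by the same letter, and $-a$
lies on the same component as $a$. For a positive point $a\in\Gamma_j$ let
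$\chi_a$ be the function whose $j$-th component is $e^{as}$ and whose other
components vanish. For {\it exponential sums}, i.e., finite linear combinations
of the $\chi_a$, put
$$
[f,\tilde f]_u=\sum_j\int_{-\infty}^{u^j}f_j'(s)\tilde f_j(s)\,ds .
$$
This pairing has no contribution from the lower limit, which is why it leads to
ordinary double points.

\begin{proposition}\label{pr2}
For $x,m,\eta$ as in Theorem \ref{th1} there are pairwise distinct positive
points $a_1,b_1,\dots,a_N,b_N,r_1,\dots,r_l$, and real numbers $c_\alpha\ne0$
and $g_\nu$, with the following properties. The equation
\begin{equation}\label{exp}
y=\sum_{\nu=1}^lg_\nu\chi_{r_\nu}+\sum_{\alpha=1}^Nc_\alpha
\big([y,\chi_{b_\alpha}]_u\,\chi_{a_\alpha}
-[y,\chi_{a_\alpha}]_u\,\chi_{b_\alpha}\big)
\end{equation}
has a unique solution in exponential sums for every $u\in B$. The map
$\tilde x^j(u)=y_j(u^j;u)$ satisfies $\|\tilde x-x\|_{C^m(B)}<\eta$ and
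$\tilde x(0)=(1,\dots,1)$. The graph with vertices $\Gamma_j$ and edges
$(a_\alpha,b_\alpha)$ is connected.
\end{proposition}

{\it Proof.} We start from the pair $(\Phi,g)$ of Proposition \ref{pr1} and
modify it four times.

1) Since $T_u$ takes values in smooth functions, $1-T_u$ is also invertible on
$C^{m+1}(I)$. On this space both $T_u$ and the evaluation
$f\mapsto(f_j(u^j))$ are $C^m$ functions of $u$ in the operator norm. The
$C^m(B)$-norm of $u\mapsto T_u$ is at most a constant times
$\|\Phi\|_{C^{2m+1}}$. As $B$ is compact, a $C^{2m+1}$-small change of $\Phi$
preserves invertibility and changes the generated map little in $C^m(B)$. So we
may assume that $\Phi$ is skew-symmetric with polynomial blocks. In particular
it is a finite sum
$$
\Phi(s,t)=\sum_{p,q}C_{pq}f_p(s)f_q(t),\qquad C^\top=-C,\quad
f_p=(f_{p1},\dots,f_{pn})\in C^\infty(I).
$$

For any such representation put $M_{qp}=\langle f_p,f_q\rangle_u$ and
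$v_q=\langle g,f_q\rangle_u$. The operator $T_u$ and the matrix $CM$ are
products of the same two linear maps in opposite orders. Hence $1-T_u$ is
invertible if and only if $\det(1-CM)\ne0$, and then the generated map has the
components
\begin{equation}\label{fin}
g_j(u^j)+\sum_p\big((1-CM)^{-1}Cv\big)_p\,f_{pj}(u^j).
\end{equation}
The same holds in the space of exponential sums with $[\,,]_u$ in place of
$\langle\,,\rangle_u$.

2) For every real $f\in C^\infty(I)$ there are real exponential sums $f^{(i)}$
such that
\begin{equation}\label{appr}
f^{(i)}\to f\ \mbox{ in }C^{m+1}(I),\qquad
\int_{-\infty}^0\big|(f_j^{(i)})'(s)-f_j(0)e^s\big|\,ds\to0 .
\end{equation}
Indeed, extend $\frac{d}{d\zeta}f_j(\log\zeta)$ from $[1,e^{\ell_j}]$ to a
smooth function on $[0,e^{\ell_j}]$ which is close in $L^1(0,1)$ to the
constant $f_j(0)$. Approximate the extension in $C^m[0,e^{\ell_j}]$ by a
polynomial $G$, and take $\int_0^{e^s}G(\zeta)\,d\zeta$ as the $j$-th component
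of $f^{(i)}$.

By (\ref{appr}), $f_j^{(i)}\to f_j(0)e^s$ uniformly on $(-\infty,0]$. Since
$\int_{-\infty}^0e^{2s}ds=\frac12$, for two such sequences we get
$$
[f^{(i)},\tilde f^{(i)}]_u\to\langle f,\tilde f\rangle_u
\quad\mbox{in }C^m(B).
$$
Replace $g$ and the $f_p$ by these approximations and $\langle\,,\rangle_u$ by
$[\,,]_u$, keeping $C$. For large $i$ the determinant has no zeros on $B$, and
(\ref{fin}) changes arbitrarily little in $C^m(B)$.

3) Expanding the new skew-symmetric kernel and the new $g$ in exponentials, we
obtain an equation of the form (\ref{exp}), possibly with coinciding points.
Add terms with $c_\alpha=0$ to make the graph connected. Write (\ref{fin}) with
the $\chi_{a_\alpha}$ and $\chi_{b_\alpha}$ as the $f_p$. It shows that unique
solvability on $B$ is an open condition on the numbers
$a_\alpha,b_\alpha,r_\nu,c_\alpha$, and that $\tilde x\in C^m(B)$ depends
continuously on them. A small perturbation makes the points distinct and all
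$c_\alpha$ nonzero.

4) Now keep the kernel fixed. If $g=\chi_r$ with $r\in\Gamma_j$ and $r\to+0$,
then $g_j\to1$ and $v\to0$ in $C^m$. So the map (\ref{fin}) tends to the
constant $e_j$. Choose one such small new point $r$ on every component. Since
$\tilde x$ is linear in $g$, we can achieve $\tilde x(0)=x(0)$ by adding to $g$
a combination of these $n$ functions. The resulting change of $\tilde x$ in
$C^m(B)$ is at most the previous value of $|\tilde x(0)-x(0)|$ times a constant
depending only on $n$ and $m$. The proposition is proved.

\subsection{The spectral data}

Let $A$ be the set of all points $a_\alpha,b_\alpha$, let
$W=A\cup\{r_1,\dots,r_l\}$, and let $A_j,W_j$ be their parts on $\Gamma_j$.
Adding points $r_\nu$ with $g_\nu=0$, we may assume that
\begin{equation}\label{many}
|W_j|\ge2|A_j|+2,\qquad j=1,\dots,n .
\end{equation}
To $y=\sum_{w\in W}y_w\chi_w$ and $u\in B$ we assign the function
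$$
\hat y(z)=\sum_{w\in W_j}\frac{w\,y_w}{z+w}\,e^{(z+w)u^j},\qquad
z\in\Gamma_j,\quad j=1,\dots,n .
$$
As the $y_w$ run over $\C$, we obtain exactly once every function which on each
$\Gamma_j$ is $e^{u^jz}$ times a rational function vanishing at $\infty$ with
at most simple poles, all in $-W_j$. We have
$$
\res_{-w}\hat y=wy_w,\qquad \hat y(Q_j)=y_j(u^j),\qquad
\hat y(a)=[y,\chi_a]_u\ \mbox{ for positive }a .
$$
Therefore (\ref{exp}) is equivalent to the conditions
\begin{equation}\label{glue}
\res_{-a_\alpha}\hat y=a_\alpha c_\alpha\,\hat y(b_\alpha),\qquad
\res_{-b_\alpha}\hat y=-b_\alpha c_\alpha\,\hat y(a_\alpha),
\end{equation}
\begin{equation}\label{norm}
\res_{-r_\nu}\hat y=r_\nu g_\nu .
\end{equation}
Let $\hat y(u,z)$ be their solution and put $\rho(z)=\hat y(0,z)$. This is a
real rational function on each $\Gamma_j$, and $\rho(Q_j)=1$.

\begin{lemma}\label{lem2}
After an arbitrarily small real change of the $g_\nu$ which preserves the
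equalities $\rho(Q_j)=1$, the following holds on each $\Gamma_j$. The function
$\rho$ has a pole at every point of $-W_j$ and no zeros in $W_j$. All its
zeros, including $\infty$, are simple, and no two finite zeros are opposite.
\end{lemma}

{\it Proof.} Let $\mathcal L$ be the affine space of real rational functions on
$\Gamma_1\sqcup\dots\sqcup\Gamma_n$ which have at most simple poles, all in
$-W$, vanish at the $P_j$, equal $1$ at the $Q_j$, and satisfy (\ref{glue}).
Each of them is the solution at $u=0$ for the $g_\nu$ defined by (\ref{norm}).
So it suffices to perturb $\rho$ inside $\mathcal L$.

On $\Gamma_j$ we write these functions as $p(z)/\prod_{w\in W_j}(z+w)$ with
$\deg p<|W_j|$. By (\ref{many}), the values of $p$ on $A_j\cup(-A_j)\cup\{0\}$
and its coefficient at $z^{|W_j|-1}$ can be prescribed freely. Hence some
$\rho_1\in\mathcal L$ has nonzero residues on $-A$ and simple zeros at the
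$P_j$. The same is true of $(1-t)\rho+t\rho_1$ for all small $t\ne0$, and we
take this function as the new $\rho$. By (\ref{glue}) it has no zeros in $A$.

Next put
$$
\rho_0(z)=z\prod_{a\in A_j}(z-a)\Big/\prod_{r\in W_j\setminus A_j}(z+r),
\qquad z\in\Gamma_j .
$$
By (\ref{many}) it vanishes at $\infty$, so $\rho+t\rho_0\in\mathcal L$. For
small $t\ne0$ this function keeps the properties already achieved. It also has
poles at all $-r_\nu$ and does not vanish at any $r_\nu$. At its finite zeros
$\rho_0$ is finite and nonzero, so they solve $q(z)=-t$, where $q=\rho/\rho_0$.
The function $q$ has a simple pole at $0$, hence it is neither constant nor
even. It remains to choose $-t$ different from the critical values of $q$ and
from its values at the finitely many solutions of $q(z)=q(-z)$. The lemma is
proved.

\medskip

{\it Proof of Theorem \ref{th1}.} Apply Proposition \ref{pr2} and then Lemma
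\ref{lem2}, with a change so small that $\|\tilde x-x\|_{C^m(B)}<\eta$
persists. Define $\Gamma$ by the identifications
$$
-a_\alpha\sim b_\alpha,\qquad a_\alpha\sim-b_\alpha,\qquad\alpha=1,\dots,N .
$$
This curve is connected and $p_a=2N-n+1$. The maps $\sigma(z)=-z$ and
$\tau(z)=\bar z$ descend to $\Gamma$, and $\sigma$ interchanges the double
points in pairs. Put $R_\nu=-r_\nu$ and let $D$ be the divisor of finite zeros
of $\rho$. Since $\rho$ has $2N+l$ simple poles and $n$ simple zeros at
infinity,
$$
\deg D=2N+l-n=p_a+l-1 .
$$
Finally put
$$
\psi(u,z)=\frac{\hat y(u,z)}{\rho(z)},\qquad
\Omega=\rho(z)\rho(-z)\frac{dz}{z}.
$$

The function $\rho$ satisfies (\ref{glue}) and (\ref{norm}) with all terms
nonzero. Hence (\ref{glue}) for $\hat y$ means that $\psi$ has equal values at
identified points, and (\ref{norm}) means that $\psi(u,R_\nu)=1$. Thus division
by $\rho$ is a bijection from the solutions of (\ref{glue})--(\ref{norm}) onto
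the Baker--Akhiezer functions. This proves 2). It also proves 3), because
$\psi(u,Q_j)=y_j(u^j;u)$.

The differential $\Omega$ is $\sigma$-invariant and real, and
$\res_{Q_j}\Omega=\rho(Q_j)^2=1$. By Lemma \ref{lem2} its divisor on the
nonsingular part of $\Gamma$ is $P+D+\sigma D-Q-R-\sigma R$, and all points of
this divisor are distinct. At the identified points it has simple poles, and by
(\ref{glue})
$$
\res_{-a_\alpha}\Omega=-c_\alpha\rho(a_\alpha)\rho(b_\alpha),\qquad
\res_{b_\alpha}\Omega=c_\alpha\rho(a_\alpha)\rho(b_\alpha).
$$
So $\Omega$ is regular at this double point and, by invariance, at its image
under $\sigma$. Since $\rho$ is real, $\tau D=D$. The data are therefore
admissible. The last assertion of the theorem follows from (\ref{fin}). Theorem
\ref{th1} is proved.

\medskip

{\sc Example.} In (\ref{exp}) take $n=2$, $N=l=1$, $a\in\Gamma_1$,
$b,r\in\Gamma_2$ and $g_1=1$. Solving two linear equations, we find
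$$
\tilde x=\frac{e^{ru^2}}{r+b}\,\big(r\sin\theta,\ b+r\cos\theta\big),\qquad
\tan\frac\theta2=\frac c2\,e^{au^1+bu^2}.
$$
The lines on which $u^2$ is constant are circular arcs, and the curve is that
of Example 1 in \cite{MT}. So the curves of Theorem \ref{th1} are built by
repeating the gluing used in that example.

\section{Approximation by systems with smooth spectral curves}

\begin{theorem}\label{th2}
Let $x:B\to\R^n$ be a normalized orthogonal system, $m\ge1$ and $\eta>0$. Then
there are admissible data on a smooth connected curve for which assertions 2)
and 3) of Theorem \ref{th1} hold.
\end{theorem}

{\it Proof.} We take the data constructed in \S 3.3 and open the double points
by the standard plumbing construction (see \cite[Chapter III]{F}).

{\it The curve.} For $a\in A$ use the local parameter $z-a$ at $a$ and $-z-a$
at $-a$. These parameters are interchanged by $\sigma$ and conjugated by
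$\tau$. In them a small neighbourhood of a double point has the form
$\{\zeta_1\zeta_2=0\}$, and we replace each such neighbourhood by
$\{\zeta_1\zeta_2=t\}$. We obtain a proper flat family of curves $\Gamma^t$
over a small disc, with $\Gamma^0=\Gamma$. For $t\ne0$ the curve $\Gamma^t$ is
smooth and connected, of genus $p_a$.

The complement of these neighbourhoods is common to all $\Gamma^t$. We may
assume that it contains $P,Q,R,\sigma R,D,\sigma D$, and we keep $k_j=z$. The
involution $\sigma$ acts on $\Gamma^t$ and permutes the necks in pairs, so its
fixed points are still exactly the $P_j$ and $Q_j$. The involution $\tau$ maps
$\Gamma^t$ to $\Gamma^{\bar t}$.

{\it The differential.} Let $\omega$ be the relative dualizing sheaf, whose
sections on a fibre are the regular differentials. As $\Gamma$ is connected,
Serre duality gives
$$
H^1(\Gamma,\omega(R+\sigma R))=H^1(\Gamma,\omega(Q+R+\sigma R))=0 .
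$$
So for small $t$ the spaces $H^0(\Gamma^t,\omega(Q+R+\sigma R))$ form a vector
bundle, and the residues at $Q_1,\dots,Q_n$ map it onto $\C^n$. Hence $\Omega$
extends to a holomorphic family $\Omega^t$ with $\res_{Q_j}\Omega^t=1$. We
replace $\Omega^t$ first by $\frac12(\Omega^t+\sigma^*\Omega^t)$ and then by
$\frac12(\Omega^t+\overline{\tau^*\Omega^{\bar t}})$. This keeps $\Omega^0$ and
the residues at $Q$. It makes $\Omega^t$ invariant under $\sigma$, and real for
real $t$.

For small $t\ne0$ the differential $\Omega^t$ has simple poles at all points of
$Q+R+\sigma R$ and one simple zero near each point of $P+D+\sigma D$. There are
no other zeros, since their total number is $2p_a-2+n+2l=n+2\deg D$. The zero
near $P_j$ is fixed by $\sigma$, so it is $P_j$. Let $D^t$ consist of the zeros
near $D$. It depends holomorphically on $t$, the zeros near $\sigma D$ form
$\sigma D^t$, and $\tau D^t=D^t$ for real $t$. Thus for small real $t\ne0$ the
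data $(\Gamma^t,P,Q,R,D^t)$ are admissible.

{\it The Baker--Akhiezer function.} The functions which locally meet conditions
1) and 2) of \S\ref{krich} are the sections of a line bundle $\F_{t,u}$ on
$\Gamma^t$. It is $\mathcal O(D^t)$ twisted by the transition functions
$e^{u^jz}$ around the $P_j$. These bundles form a holomorphic family in
$(t,u)$, $u\in\C^n$. The bundle $\F_{t,u}(-R)$ has degree $p_a-1$, so its $H^0$
and $H^1$ have equal dimensions.

For $t=0$ and $u\in B$ we have $H^0(\F_{0,u}(-R))=0$, by the uniqueness of
$\psi$. By Grauert's theorem both cohomology groups of $\F_{t,u}(-R)$ vanish in
a neighbourhood $U$ of $\{0\}\times B$ in $\C\times\C^n$. Over $U$ we then have
$H^1(\F_{t,u})=0$, and evaluation at $R$ is an isomorphism of the vector bundle
$H^0(\F_{t,u})$ onto $U\times\C^l$. So for $(t,u)\in U$ the Baker--Akhiezer
function $\psi^t$ exists and is unique, and $\psi^t(u,Q_j)$ is holomorphic on
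$U$. Since $B$ is compact, $\psi^t(\cdot,Q_j)\to\psi^0(\cdot,Q_j)$ in $C^m(B)$
as $t\to0$. Theorem \ref{th2} is proved.

\medskip

{\sc Remark 3.} For small $\eta$ the systems given by Theorems \ref{th1} and
\ref{th2} have neither poles nor degenerate points in $B$. The proofs give no
bound for the genus in terms of $m$ and $\eta$.

\section{The elliptic coordinates}

Let $\alpha_1,\dots,\alpha_n$ be distinct real numbers. The elliptic
coordinates $\lambda_1,\dots,\lambda_n$ of a point $x\in\R^n$ are the roots of
$\sum_k(x^k)^2/(\lambda+\alpha_k)=1$. They satisfy Jacobi's formulas
\begin{equation}\label{ell}
|x|^2=\sum_i(\lambda_i+\alpha_i),\qquad
ds^2=\sum_i\frac{\prod_{j\ne i}(\lambda_i-\lambda_j)}
{4\prod_k(\lambda_i+\alpha_k)}\,d\lambda_i^2 .
\end{equation}

In this section we allow more general spectral data, which include those of
\cite{K,MT,MST}. The curve $\Gamma$ is any reduced projective curve, possibly
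disconnected, and the points of $P,Q,R$ are distinct and nonsingular. In place
of $\mathcal O(D)$ we take any torsion-free sheaf $\F$ of rank one, trivialized
near these points. Let $\F_u$ be its twist by the transition functions
$e^{u^jk_j}$ around the $P_j$. The Baker--Akhiezer section is a section $\psi$
of $\F_u$ with prescribed constant values $d_\nu$ at the $R_\nu$.

We say that such data {\it realize} a coordinate system near $u_0\in\R^n$ if
three conditions hold for real $u$ near $u_0$: the section $\psi$ exists and is
unique, the Euclidean coordinates are affine functions of the $\psi(u,Q_j)$,
and the metric has the form (\ref{metric}) with some constants $\varepsilon_j$.
In each of the three cited constructions the last condition follows from the
residue theorem.

\begin{theorem}\label{th3}
Let $n\ge2$. No spectral data realize the elliptic coordinates on an open
subset of $\R^n$, even after smooth invertible substitutions
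$\lambda_i=\lambda_i(u^i)$.
\end{theorem}

{\it Proof.} Suppose that some data realize them near $u_0$. We first show that
the germs of $\psi(u,Q_j)$ and $h_j(u)$ at $u_0$ are analytic and extend to
meromorphic functions on $\C^n$.

Take a closed ball in $\C^n$ centred at $u_0$. Choose an effective divisor $Z$
of nonsingular points, disjoint from $P,Q,R$, such that $H^1(\F_u(Z))=0$ for
all $u$ in the ball. A large multiple of a divisor meeting every component will
do, by Serre's vanishing theorem, Grauert's theorem and compactness. The spaces
$H^0(\F_u(Z))$ form a holomorphic vector bundle over the open ball, and every
such bundle is trivial.

In a holomorphic frame, the absence of poles at $Z$ and the conditions at $R$
form a system of linear equations with coefficients holomorphic in $u$. It is
uniquely solvable for real $u$ near $u_0$. Choose a maximal minor which does
not vanish at $u_0$. Cramer's rule expresses the solution by functions which
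are meromorphic in the ball and holomorphic at $u_0$. Since the ball is
arbitrary, the claim follows.

By the first formula (\ref{ell}), $\sum_i\lambda_i(u^i)$ extends to a
meromorphic function on $\C^n$ which is holomorphic at $u_0$. Restricting it to
the coordinate lines through $u_0$, we see that each $\lambda_i$ extends to a
nonconstant meromorphic function on $\C$. Comparing (\ref{metric}) with
(\ref{ell}), we obtain an identity of meromorphic functions on $\C^n$:
\begin{equation}\label{square}
\big(\varepsilon_1h_1(u)\big)^2=
\frac{\lambda_1'(u^1)^2}{4\prod_k(\lambda_1(u^1)+\alpha_k)}
\prod_{j>1}\big(\lambda_1(u^1)-\lambda_j(u^j)\big).
\end{equation}

Each of $\lambda_1,\lambda_2$ omits at most two values, by Picard's theorem,
and has at most countably many critical values. So they have a common value
$c\in\C$ which is critical for neither and differs from all $-\alpha_k$. Choose
$v\in\C^n$ with $\lambda_1(v^1)=\lambda_2(v^2)=c$ and
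$\lambda_j(v^j)\ne c,\infty$ for $j>2$. Near $v$ the right-hand side of
(\ref{square}) vanishes to exactly the first order along the smooth
hypersurface $\lambda_1(u^1)=\lambda_2(u^2)$. But the square of a nonzero
meromorphic function has even order along every hypersurface. This
contradiction proves the theorem.

\medskip

{\sc Remark 4.} The same proof excludes the parabolic coordinates on the plane.
For them $2x^1=\lambda_1+\lambda_2$, and the coefficient of $d\lambda_1^2$ in
the metric is $(\lambda_1-\lambda_2)/(4\lambda_1)$.

{\sc Remark 5.} Bogoyavlenskaya \cite{B} derived the isothermal elliptic
coordinates on the plane from a generalization of the construction. Theorem
\ref{th3} shows that it is necessary to go beyond the data considered here.
Within them the elliptic coordinates are never attained, although by Theorems
\ref{th1} and \ref{th2} they are approximated on every coordinate box on which
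they are regular.

\end{document}
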